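\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[mathcal]{eucal}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\rad}{rad}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[prop]{Lemma}

\title[Separable abelian $p$-groups]{A short proof of the classification of separable abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abelian group is called \emph{separable} if all algebraic isomorphisms from its $S$-rings (Schur rings) to $S$-rings over abelian groups come from combinatorial isomorphisms. Ryabov determined the separable abelian $p$-groups using the structure theory of circulant $S$-rings, computer calculations, and his earlier theorem on $C_2\times C_{2^k}$ and $C_3\times C_{3^k}$. We keep the last ingredient and replace the other two by short elementary arguments.
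\\
\\
\textbf{Keywords}: Schur rings, separability, $p$-groups.
\\
\textbf{MSC}: 05E30, 05C60, 20B35.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$S$-ring} over a finite group $G$ is a subring of $\mathbb{Z}G$ spanned by the classes of a suitable partition of $G$ (see Section~2). These rings originate in the work of Schur and Wielandt~\cite{Schur,Wi}, and the survey~\cite{MP} describes their later development.

Two $S$-rings can be compared in two ways. An \emph{algebraic isomorphism} matches the classes of the two partitions and preserves the structure constants. A \emph{combinatorial isomorphism} is a bijection of the groups that matches the Cayley graphs of the classes. A map of the second kind always gives one of the first kind, and the separability problem~\cite{EP3} asks for the converse. We call a finite abelian group $G$ \emph{separable} if every algebraic isomorphism from an $S$-ring over $G$ to an $S$-ring over an arbitrary abelian group is induced by a combinatorial one. In~\cite{Ry3} this property is called separability with respect to the class $\mathcal{K}_A$ of abelian groups. It implies that the Weisfeiler--Leman algorithm decides isomorphism of Cayley graphs over $G$, see~\cite{Ry1}.

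The aim of this paper is to give simpler proofs of the three theorems of Ryabov~\cite{Ry3}. The first of them strengthens a result of Evdokimov and Ponomarenko~\cite{EP6}, in which both groups are assumed to be cyclic.

\begin{theo}\label{main1}
All cyclic groups of prime power order are separable.
\end{theo}

The proof in~\cite{Ry3} relies on~\cite{EP6}, on P\"oschel's schurity theorem~\cite{Po}, and on the description of circulant $S$-rings and their automorphism groups~\cite{EP4}. We use none of these. For odd $p$ we construct the isomorphism directly, one $p$-adic digit at a time. The resulting map is a relative of Muzychuk's generalized multipliers~\cite{Mu}.

\begin{theo}\label{main2}
Let $p\in\{2,3\}$. The group $C_p^3$ is separable, and the groups $C_p\times C_p\times C_{p^k}$ with $k\geq 2$ are not.
\end{theo}

In~\cite{Ry3} the first assertion is obtained by listing the $S$-rings over $C_p^3$ with a computer and then testing fourteen exceptional ones, again with a computer. We show instead, by induction on the dimension, that algebraic isomorphisms are induced by linear maps. The second assertion is reduced in~\cite{Ry3} to the non-schurity of two algebraic fusions, one checked by computer and the other taken from~\cite{EKP}. The more general criterion in~\cite{Ry4} rests on the same examples and method. Our obstructions are configurations of four points.

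Theorems~\ref{main1} and~\ref{main2} lead to the main result.

\begin{theo}\label{main3}
The separable abelian $p$-groups are, up to isomorphism, exactly the cyclic $p$-groups and the groups
$$C_2\times C_{2^k},\quad C_3\times C_{3^k}\quad (k\geq 1),\qquad C_2^3,\quad C_3^3.$$
\end{theo}

Apart from basic properties of $S$-rings, we quote two results. One is Schur's theorem of 1933 on primitive $S$-rings over cyclic groups. The other is the earlier theorem of~\cite{Ry1} that $C_2\times C_{2^k}$ and $C_3\times C_{3^k}$ are separable. We do not reprove it. It is quoted in~\cite{Ry3} as well, and as there it also accounts for the cyclic $2$-groups. No result of~\cite{Ry3} and no computer calculation is used.

Section~2 fixes the terminology and collects general lemmas. Theorems~\ref{main1}, \ref{main2}, and~\ref{main3} are proved in Sections~3, 4, and~5 respectively.

\medskip

{\bf Notation.}

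All groups are finite, abelian, and written additively, except for groups of units and of automorphisms. We write $C_n$ for a cyclic group of order $n$.

For $X,Y\subseteq G$ and $m\in\mathbb{Z}$ we put $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$ and $mX=\{mx: x\in X\}$.

The subgroup generated by $X$ is $\langle X\rangle$, and $\rad(X)=\{g\in G: X+g=X\}$.

We view $\mathbb{Z}G$ as the ring of integer-valued functions on $G$ under convolution. The indicator function of $X$ is $\underline{X}$, and $\delta=\underline{\{0\}}$ is the identity. Thus $(\underline{X}\,\underline{Y})(z)$ counts the pairs $(x,y)\in X\times Y$ with $x+y=z$.

\section{$S$-rings}

The facts stated without proof in this section, other than Lemma~\ref{family}, are standard; see~\cite{Wi,MP,Ry1}.

\subsection{Definitions and basic facts}

Let $\mathcal{S}$ be a partition of $G$ that contains $\{0\}$ and is invariant under $X\mapsto -X$. If the span $\mathcal{A}$ of the functions $\underline{X}$, $X\in\mathcal{S}$, is a subring of $\mathbb{Z}G$, then $\mathcal{A}$ is an \emph{$S$-ring} over $G$. The members of $\mathcal{S}$ are its \emph{basic sets}, and their number is its \emph{rank}. For basic sets $X,Y,Z$, the value of $\underline{X}\,\underline{Y}$ on $Z$ is the \emph{structure constant} $c^Z_{X,Y}$. For example, the orbits of a group of automorphisms of $G$ are the basic sets of an $S$-ring.

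A union of basic sets is an \emph{$\mathcal{A}$-set}, and a subgroup of this form is an \emph{$\mathcal{A}$-subgroup}. If $X$ and $Y$ are $\mathcal{A}$-sets, then so are $X\pm Y$, $\langle X\rangle$, and $\rad(X)$. Let $H$ be an $\mathcal{A}$-subgroup. The basic sets inside $H$ define an $S$-ring $\mathcal{A}_H$ over $H$, and the images of all basic sets in $G/H$ define an $S$-ring $\mathcal{A}_{G/H}$. We call $\mathcal{A}$ \emph{primitive} if $0$ and $G$ are its only $\mathcal{A}$-subgroups.

\begin{lemm}[Schur~\cite{Schur}; see {\cite[Section~25]{Wi}}]\label{schur}
A primitive $S$-ring over a cyclic group of composite order has rank~$2$.
\end{lemm}

\subsection{Algebraic isomorphisms and separability}

Let $\mathcal{A}$ and $\mathcal{A}'$ be $S$-rings over $G$ and $G'$. An \emph{algebraic isomorphism} $\varphi:\mathcal{A}\to\mathcal{A}'$ is a bijection between their basic sets that preserves the structure constants. It extends to $\mathcal{A}$-sets, and by linearity to a ring isomorphism $\xi\mapsto\xi^{\varphi}$. The image of an $\mathcal{A}$-set $X$ is always denoted by $X'$. We have
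$$|X'|=|X|,\qquad (-X)'=-X',\qquad (X+Y)'=X'+Y'.$$
The image of an $\mathcal{A}$-subgroup $H$ is an $\mathcal{A}'$-subgroup, and $\varphi$ induces algebraic isomorphisms $\varphi_H:\mathcal{A}_H\to\mathcal{A}'_{H'}$ and $\varphi_{G/H}:\mathcal{A}_{G/H}\to\mathcal{A}'_{G'/H'}$.

We write $x\sim x'$ if $x\in X$ and $x'\in X'$ for some basic set $X$. Then
\begin{equation}\label{value}
\xi(x)=\xi^{\varphi}(x')\qquad\text{for all }\xi\in\mathcal{A}.
\end{equation}
In particular, for a basic set $Y$ and an $\mathcal{A}$-subgroup $H$, the choice $\xi=\underline{Y}\,\underline{H}$ gives
\begin{equation}\label{coset}
|Y\cap(x+H)|=|Y'\cap(x'+H')|\qquad\text{whenever }x\sim x'.
\end{equation}
A map $f:G\to G'$ \emph{induces} $\varphi$ if
$$x-y\sim f(x)-f(y)\qquad\text{for all }x,y\in G.$$
Such a map is injective, hence bijective, and is called a \emph{combinatorial isomorphism}. After a translation we may assume that $f(0)=0$. A homomorphism $\alpha$ induces $\varphi$ if and only if $x\sim\alpha(x)$ for all $x$.

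\begin{lemm}[{\cite[Theorem~1]{Ry1}}]\label{family}
For $p\in\{2,3\}$ and $k\geq 1$, the group $C_p\times C_{p^k}$ is separable.
\end{lemm}

The following observation is a variant of~\cite[Lemma~2.5]{Ry3}.

\begin{lemm}\label{sub}
Every subgroup of a separable group is separable.
\end{lemm}

\begin{proof}
Let $G$ be separable, $H<G$, and let $\varphi$ be an algebraic isomorphism between $S$-rings over $H$ and $H'$. Put $G'=H'\times(G/H)$. Adding the basic sets $G\setminus H$ and $G'\setminus H'$, we get $S$-rings over $G$ and $G'$. Since $\underline{X}\,\underline{G}=|X|\,\underline{G}$, the map $\varphi$ extends to an algebraic isomorphism between them. This extension is induced by some $f$ with $f(0)=0$. Then $f(H)=H'$, and the restriction of $f$ to $H$ induces $\varphi$.
\end{proof}

\subsection{Multipliers and duality}

Let $\varphi:\mathcal{A}\to\mathcal{A}'$ be as above. The next lemma is Schur's multiplier argument. The congruence behind it is also applied to algebraic isomorphisms in~\cite[Lemma~3.4]{Ry3}.

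\begin{lemm}\label{mult}
Let $X$ be a basic set of $\mathcal{A}$.

$(1)$ If $m$ is coprime to $|G|$, then $mX$ is a basic set and $(mX)'=mX'$.

$(2)$ If $p$ is a prime and $|X|<p$, then $pX$ is an $\mathcal{A}$-set and $(pX)'=pX'$.
\end{lemm}

\begin{proof}
For any $\mathcal{A}$-set $Y$ and any prime $q$ we have
$$\underline{Y}^{\,q}(z)\equiv|\{y\in Y: qy=z\}|\pmod q.$$
If $q\nmid|G|$ or $|Y|<q$, it follows that $qY$ is the set on which $\underline{Y}^{\,q}$ is nonzero modulo $q$. The same holds for $Y'$. So $qY$ is an $\mathcal{A}$-set, and $(qY)'=qY'$ by~\eqref{value}. This proves Statement~2. In Statement~1 we may take $m>0$ and factor it into primes. We see that multiplication by $m$ permutes the $\mathcal{A}$-sets and commutes with $\varphi$. It also preserves inclusion, so it permutes the basic sets.
\end{proof}

We also need the classical duality of $S$-rings. Let $\widehat{G}$ be the character group of $G$.

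\begin{lemm}\label{dual}
There is an algebraic isomorphism $\widehat{\varphi}:\widehat{\mathcal{A}}\to\widehat{\mathcal{A}'}$ of $S$-rings over $\widehat{G}$ and $\widehat{G'}$ with the following properties.

$(1)$ If there is an $\mathcal{A}$-subgroup of order $m$, then there is an $\widehat{\mathcal{A}}$-subgroup of index $m$.

$(2)$ If $\widehat{\varphi}$ is induced by a group isomorphism, then so is $\varphi$.
\end{lemm}

\begin{proof}
Extend scalars to $\mathbb{C}$. Then $S$-rings are precisely the spaces of functions that contain $\delta$ and $\underline{G}$ and are closed under convolution, pointwise multiplication, and $\xi(x)\mapsto\xi(-x)$. The indicators of basic sets are the primitive idempotents for the pointwise product. So algebraic isomorphisms are precisely the linear bijections that respect both products.

The Fourier transform $\widehat{\xi}(\chi)=\sum_x\xi(x)\chi(x)$ interchanges the two products and their identities, up to the factor $|G|=|G'|$, and commutes with $\xi(x)\mapsto\xi(-x)$. It therefore carries $\mathcal{A}$, $\mathcal{A}'$, and $\varphi$ to two $S$-rings and an algebraic isomorphism. For a subgroup $H$ it takes $\underline{H}$ to $|H|\,\underline{H^{\perp}}$, which gives Statement~1. Suppose that a group isomorphism $\beta$ induces $\widehat{\varphi}$. Define $\alpha:G\to G'$ by $\beta(\chi)(\alpha(x))=\chi(x)$. For $\xi\in\mathcal{A}$, the functions $\xi^{\varphi}$ and $\xi\circ\alpha^{-1}$ have the same Fourier transform. Hence $\alpha$ induces $\varphi$.
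\end{proof}

\section{$S$-rings over cyclic $p$-groups}

In this section $p$ is an odd prime and $G=\langle g\rangle$ is a cyclic $p$-group. We fix an $S$-ring $\mathcal{A}$ over $G$ and let $X$ be the basic set containing $g$. The subgroups of $G$ form a chain, so for $G\neq 0$ there is a largest proper $\mathcal{A}$-subgroup $U$. We need only the following small part of the known structure theory~\cite{Po}.

\begin{lemm}\label{top}
Let $G\neq 0$.

$(1)$ If $U\neq pG$, then $X=G\setminus U$.

$(2)$ If $U=pG$, then $X$ is a union of fewer than $p$ cosets of $\rad(X)$.
\end{lemm}

\begin{proof}
Let $K$ be the group of units $m$ modulo $|G|$ with $mX=X$. By Lemma~\ref{mult}, the generators of $G$ that lie in $X$ form the orbit $Kg$.

Suppose that $U\neq pG$, so that $U\leq p^2G$. By Lemma~\ref{schur}, the $S$-ring $\mathcal{A}_{G/U}$ has rank~$2$. Thus $X$ meets every coset of $U$ other than $U$. Hence $K$ contains a primitive root modulo $p^2$, which generates all units modulo $|G|$. So $X$ contains all generators of $G$. Every basic set outside $U$ generates $G$ and therefore contains a generator. This gives $X=G\setminus U$.

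Suppose that $U=pG$. Then $X=Kg$. The subgroup $\{m\in K: m\equiv 1\pmod p\}$ has index less than $p$ in $K$. As $p$ is odd, it consists of all units congruent to $1$ modulo $p^j$, for some $j\geq 1$. Its orbits on $X$ are cosets of $p^jG$, and Statement~2 follows.
\end{proof}

The induction goes through once we require the isomorphism to be additive modulo a subgroup.

\begin{prop}\label{digits}
Let $\varphi$ be an algebraic isomorphism from $\mathcal{A}$ to an $S$-ring over an abelian group $G'$. Let $L$ be an $\mathcal{A}$-subgroup such that $X$ meets fewer than $p$ cosets of $L$. Then there are $g'\in X'$ and a map $f$ inducing $\varphi$ such that
\begin{equation}\label{linear}
f(mg)\in mg'+L'\qquad\text{for all }m\in\mathbb{Z}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $|G|$, the case $G=0$ being trivial. Note that $L=G$ always satisfies the hypothesis and makes~\eqref{linear} vacuous.

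\textbf{Case 1:} $U\neq pG$. Here $X=G\setminus U$ meets at least $p^2-1$ cosets of any proper $\mathcal{A}$-subgroup, so $L=G$. By induction, $\varphi_U$ is induced by a map $f_0$. Choose transversals $\{t_i\}$ and $\{t_i'\}$ of $U$ in $G$ and of $U'$ in $G'$, and put $f(t_i+u)=t_i'+f_0(u)$ for $u\in U$. Since $X'=G'\setminus U'$, this map induces $\varphi$.

\textbf{Case 2:} $U=pG$. If $\rad(X)<L$, then Lemma~\ref{top} allows us to replace $L$ by $\rad(X)$, which only strengthens the conclusion. So we may assume that $L\leq\rad(X)\leq U$. Then $X'+L'=X'$.

The image of $X$ in $G/L$ has fewer than $p$ elements. Statement~2 of Lemma~\ref{mult}, applied to $\varphi_{G/L}$, shows that $pX+L$ is an $\mathcal{A}$-set with image $pX'+L'$. Let $Y$ be the basic set containing the generator $pg$ of $U$. Then $Y\subseteq pX+L$, so $Y$ meets fewer than $p$ cosets of $L$. By induction there are $u'\in Y'$ and a map $f_0$ inducing $\varphi_U$ such that $f_0(jpg)\in ju'+L'$ for all $j$. Since $Y'\subseteq pX'+L'$, we can choose $g'\in X'$ with $u'\in pg'+L'$. Put
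$$f(ig+u)=ig'+f_0(u),\qquad 0\leq i<p,\quad u\in U.$$
For $m=i+pj$ we get $f(mg)\in ig'+ju'+L'=mg'+L'$, which is~\eqref{linear}.

Let $x,y\in G$. If $x-y\in U$, then $x-y\sim f(x)-f(y)$ because $f_0$ induces $\varphi_U$. Otherwise $x-y=mg\in mX$ with $p\nmid m$. By~\eqref{linear} and Statement~1 of Lemma~\ref{mult}, the set $mX$ is basic and
$$f(x)-f(y)\in mg'+L'\subseteq mX'=(mX)'.$$
Thus $f$ induces $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For odd $p$, apply Proposition~\ref{digits} with $L=G$. The group $C_{2^k}$ is a subgroup of $C_2\times C_{2^k}$, so it is separable by Lemmas~\ref{family} and~\ref{sub}.
\end{proof}

\section{Proof of Theorem~\ref{main2}}

\begin{prop}\label{k1}
Let $p\in\{2,3\}$, and let $G$ and $G'$ be vector spaces of dimension $n\leq 3$ over $\mathbb{F}_p$. Then every algebraic isomorphism between $S$-rings over $G$ and $G'$ is induced by a linear map.
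\end{prop}

The primitive $S$-rings have to be treated separately, and we describe them first. Let $W_i\subseteq\mathbb{F}_3^n$ be the set of vectors with exactly $i$ nonzero coordinates. Let $D\subseteq\mathbb{F}_3^3$ consist of the $13$ cyclic shifts of
$$(1,0,0),\quad(1,1,0),\quad(2,2,1),\quad(1,2,0),\quad(1,1,1).$$
This is the Paley difference set in suitable coordinates.

\begin{lemm}\label{prim}
Let $\mathcal{A}$ be a primitive $S$-ring of rank greater than $2$ over $G=\mathbb{F}_p^n$, where $p,n\in\{2,3\}$. Then $p=3$, and in some basis the basic sets other than $\{0\}$ are as follows:

$(1)$ $W_1,\ldots,W_n$; or

$(2)$ $W_1$, $W_2$, $Z$, $-Z$, where $n=3$ and $Z=\{x: x_1x_2x_3=1\}$; or

$(3)$ $D$, $-D$, where $n=3$.
\end{lemm}

\begin{proof}
Every basic set $X\neq\{0\}$ has more than $n$ elements, since otherwise $\langle X\rangle$ (if $|X|=1$) or $\langle X-X\rangle$ would contradict primitivity. For $p=2$ there is no room for two such sets, so $p=3$. Choose $X\neq\{0\}$ with $S=X\cup(-X)$ as small as possible.

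\textbf{Case 1:} $S=G\setminus\{0\}$. Then $X$ and $-X$ are disjoint. The even function $\underline{X}\,(\underline{-X})$ takes a constant value $\lambda$ on $S$, and summing its values gives $|X|=2\lambda+1$. So $n=3$, $|X|=13$, and $\lambda=6$. A plane $H$ through $0$ contains $4$ points of $X$, and its other two cosets contain $r$ and $9-r$ points. Counting the pairs of points of $X$ whose difference lies in $H$, we get
$$4^2+r^2+(9-r)^2=13+8\cdot 6,$$
so $r\in\{3,6\}$.

Take an affine plane that contains exactly three points $e_1,e_2,e_3$ of $X$. If they were collinear, each of the other three planes through their line would contain at most three further points of $X$, giving $|X|\leq 12$. So $e_1,e_2,e_3$ is a basis, and the plane is $x_1+x_2+x_3=1$. The negatives of its other six points lie in $X$. Hence the vectors of $X$ with nonzero coordinate sum are the cyclic shifts of $(1,0,0)$, $(1,1,0)$, and $(2,2,1)$.

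Four of these vectors lie in the plane $x_i=1$, which must then contain six points of $X$. So for each $i$, exactly two of the vectors $(1,1,1)$ and $e_i-e_j$ $(j\neq i)$ belong to $X$. Altogether $X$ contains three of the six vectors $e_i-e_j$, one from each opposite pair. Summing over $i$ shows that $(1,1,1)\in X$, and therefore each $i$ has exactly one $j$ with $e_i-e_j\in X$. After renumbering, these vectors are $e_1-e_2$, $e_2-e_3$, $e_3-e_1$. Thus $X=D$.

\textbf{Case 2:} $S\neq G\setminus\{0\}$. Put $s=|S|/2$. Since $S$ spans $G$ and is minimal, $n\leq s\leq(3^n-1)/4$. We claim that $s=n$. This is clear for $n=2$.

For $n=3$, view $S$ as a set $P$ of $s\leq 6$ points in the projective plane of order $3$. For a point $q=\langle x\rangle$, let $t(q)$ be the number of unordered pairs in $P\setminus\{q\}$ that are collinear with $q$. Then $\underline{S}^2(x)=\underline{S}(x)+2t(q)$. So $t$ is constant on the points of $Y\cup(-Y)$ for each basic set $Y\neq\{0\}$. Let $\lambda$ be its value on $P$. Then $s\lambda$ is three times the number of collinear triples in $P$, and $\sum_q t(q)=s(s-1)$.

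If $s=6$, then by minimality the other seven points come from a single set $Y\cup(-Y)$, on which $t$ has some value $\mu$. The equation $6\lambda+7\mu=30$ forces $\mu=0$. Then $S\cup\{0\}$ is a subgroup of order $13$, which is absurd.

If $s\in\{4,5\}$, then $3\mid\lambda$. If $\lambda\geq 3$, every point of $P$ lies on a line contained in $P$. Two lines have seven points, so $P$ is a line and $S$ does not span $G$. Hence $\lambda=0$, and we may assume that $P$ contains the four points $(1,\pm1,\pm1)$. The six lines $x_i=\pm x_j$ joining them cover the plane, so $s=4$. Now $t=2$ holds exactly at the three coordinate points, contrary to the minimality of $S$. The claim is proved.

So $S=W_1$ in some basis. Each $W_i$ is an $\mathcal{A}$-set, because $W_1+W_1=\{0\}\cup W_1\cup W_2$. Since basic sets other than $\{0\}$ have more than $n$ elements, $W_1$ is basic, and for $n=2$ so is $W_2$.

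Let $n=3$, and call two vectors adjacent if their difference is in $W_1$. All elements of a basic set have equally many neighbours in any given basic set. Each vector of $W_2$ has two neighbours in $W_1$, and $|W_1|=6$. So $3$ divides $|Y|$ for every basic set $Y\subseteq W_2$. Next, adjacency makes $W_3$ and $W_2$ the vertices and the edges of a cube. Take a basic set $Z\subseteq W_3$, so that $|Z|\in\{4,8\}$, and a basic set $Y\subseteq W_2$ containing an edge with an end in $Z$. Each vertex in $Z$ lies on $d$ edges from $Y$, and each edge in $Y$ has $r$ ends in $Z$, where $1\leq d\leq 3$ and $r\in\{1,2\}$. From $d|Z|=r|Y|$ we get $d=3$. If $r=2$, then $Z=W_3$ and $Y=W_2$, because the cube is connected. If $r=1$, then $Y=W_2$ and $Z$ is one side of the bipartition of the cube. These are Statements~1 and~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{k1}]
Let $\varphi:\mathcal{A}\to\mathcal{A}'$ be the algebraic isomorphism. We use induction on $n$. The assertion is obvious if $n\leq 1$ or the rank is $2$, so we exclude these cases.

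Suppose that $\mathcal{A}$ is primitive. Then so is $\mathcal{A}'$. For fixed $n$ the rings in Lemma~\ref{prim} have distinct ranks, so we may identify $\mathcal{A}$ and $\mathcal{A}'$ with the same one of them. Since $\varphi$ preserves sizes, it is trivial, or swaps $Z$ with $-Z$, or swaps $D$ with $-D$, or (for $n=2$) swaps $W_1$ with $W_2$. These are induced by $x\mapsto\pm x$ and by $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$.

Otherwise there is an $\mathcal{A}$-subgroup of order $p$ or of index $p$. By Lemma~\ref{dual} we may assume that there is one of index $p$, say $H$. Fix a coset $B\neq H$ of $H$. Since $G=H\cup B\cup(-B)$, it is enough to find a linear map $\alpha$ with $x\sim\alpha(x)$ for all $x\in H\cup B$.

The nonempty intersections of basic sets with $B$ will be called \emph{cells}. Let $T=X\cap B$ be a smallest cell, where $X$ is basic. Let $B'$ be any coset of $H'$ that meets $X'$, and put $T'=X'\cap B'$. By~\eqref{coset}, each cell $Y\cap B$ has the same size as the corresponding cell $Y'\cap B'$. For $w\in B$ and $w'\in B'$ with $w\sim w'$, equality~\eqref{value} has two consequences.

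\smallskip

(i) If $Y\subseteq H$ is basic, then $|Y\cap(w-T)|=|Y'\cap(w'-T')|$. Indeed, the left-hand side is $(\underline{X}\,\underline{Y})(w)$.

(ii) If $p=3$ and $Y_1,Y_2$ are basic sets outside $H$, then the number of solutions of $y_1+y_2+w=0$ with $y_i\in Y_i\cap B$ is $(\underline{Y_1}\,\underline{Y_2})(-w)$. So it depends only on the cell of $w$, and it equals the corresponding number for $w'$.

\smallskip

\noindent For $p=3$, three points of $B$ have sum $0$ exactly when they coincide or form a line.

We claim that $T$ is an affine subspace, or else $p=n=3$ and $T$ is a triangle. If $T\neq B$, then $|T|\leq|B|/2$, so we only have to exclude $|T|\in\{2,4\}$ for $p=n=3$. If $|T|=2$, then by~(ii) the third point of the line through $T$ is a cell, contrary to minimality. If $|T|=4$, then the other five points of $B$ form one cell. By~(ii), each of them lies on the same number of lines that meet $T$ in exactly two points. But the total number of such lines is $6$ or $3$, which is not divisible by $5$. The claim follows.

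\textbf{Case 1:} $T=\{z\}$. Let $T'=\{z'\}$. For each basic set $Y$ meeting $B$, put
$$\widetilde{Y}=(Y\cap B)-z,\qquad\widetilde{Y}'=(Y'\cap B')-z'.$$
We show that these are the basic sets of $S$-rings over $H$ and $H'$, and that $\widetilde{Y}\mapsto\widetilde{Y}'$ is an algebraic isomorphism. If $p=2$, then $X=\{z\}$. Translation by $z$ then permutes the basic sets, and we simply obtain $\varphi_H$. If $p=3$, then $3z=0$, and~(ii) gives
$$\underline{\widetilde{Y}_1}\;\underline{\widetilde{Y}_2}=\sum_{Z}c^{-Z}_{Y_1,Y_2}\,\bigl(\underline{-\widetilde{Z}}\bigr),$$
where $Z$ runs over the basic sets meeting $B$. The same identity, with the same coefficients, holds in $H'$. Take $Y_2=X$, so that $\widetilde{Y}_2=\{0\}$. We see that the partition $\{-\widetilde{Z}\}$ refines the partition $\{\widetilde{Y}\}$, hence equals it. Moreover, the set $Z$ with $\widetilde{Y}=-\widetilde{Z}$ is determined by the structure constants. The displayed identity now proves our assertion.

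By induction there is a linear map $\alpha:H\to H'$ with $z+h\sim z'+\alpha(h)$ for all $h\in H$. By~(i), also $h\sim\alpha(h)$. It remains to extend $\alpha$ by $\alpha(z)=z'$.

\textbf{Case 2:} $T$ is a coset of a subspace $L\neq 0$. Then $|H:L|\leq p$. Every cell is a union of $L$-cosets. This follows from the minimality of $T$ unless $B$ consists of three cells of size $3$. In that situation, suppose that a cell $Y\cap B$ meets one $L$-coset in one point and another in two points. For $w$ in this cell, the number in~(ii) for $X$ and $Y$ would take both values $2$ and $1$, which is impossible.

Consequently every basic set outside $H$ is a union of $L$-cosets, and $L=H\cap\rad(X)$ is an $\mathcal{A}$-subgroup. By induction, $\varphi_H$ is induced by a linear map $\alpha$, and $\alpha(L)=L'$. Choose $z\in T$ and $h\in H$ with $H=L+\langle h\rangle$, and let $Y$ be the basic set containing $z+h$. Then $h\in Y-X$, so $\alpha(h)\in Y'-X'$. Thus there is $z'\in X'$ with $z'+\alpha(h)\in Y'$. Take $B'=z'+H'$, and extend $\alpha$ by $\alpha(z)=z'$. By~\eqref{coset} for $L$, the relation $x\sim\alpha(x)$ holds on $z+L$ and on $z+h+L$. At most one $L$-coset of $B$ remains. The relation holds there too, because corresponding cells have equal sizes.

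\textbf{Case 3:} $p=n=3$ and $T=\{z_1,z_2,z_3\}$ is a triangle. By~(ii), $T'$ is a triangle as well. So $T$ and $T'$ are bases. Put $l=z_1+z_2+z_3$. Then $H$ consists of $0$, $\pm l$, and the six differences $z_i-z_j$, while
$$B=T\cup(T-l)\cup(T+l).$$
By~(i) for $Y$ and $-Y$, each basic set $Y\subseteq H$ defines a regular digraph on $T$, of the same valency as the digraph defined by $Y'$ on $T'$. So either the six differences lie in one basic set, or they lie in two basic sets that give the two cyclic orientations of the triangle. In both cases we can number $T'=\{z_1',z_2',z_3'\}$ so that $z_i-z_j\sim z_i'-z_j'$ for all $i,j$. Define $\alpha(z_i)=z_i'$, and put $l'=\alpha(l)$.

The set $T-l$ consists of the third points $-z_i-z_j$ on the sides of $T$. By~(ii) and minimality, it is a cell, and it corresponds to $T'-l'$. Hence $T+l$ is a cell corresponding to $T'+l'$. We now know that $x\sim\alpha(x)$ for all $x\in H\cup B$ other than $\pm l$. Finally, apply~(i) to $w=z_1+l$ and $w'=\alpha(w)$. Since $w-T=\{l,\ z_3-z_1,\ z_2-z_1\}$, we obtain $l\sim l'$, and so $-l\sim-l'$.
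\end{proof}

We turn to the non-separable groups.

\begin{prop}\label{k2}
The following groups $G$ are not separable:

$(1)$ $C_p\times C_p$, where $p\geq 5$;

$(2)$ $G_1\times G_2$, where $|G_1|=|G_2|=p^2$ and $p\in\{2,3\}$.
\end{prop}

For $p\geq 5$ we use the well-known amorphic $S$-ring of an affine plane~\cite{Klin}. For $p=2$ we use the classical pair formed by the $4\times 4$ rook's graph and the Shrikhande graph~\cite{Sh}. The ring for $p=3$ is the analogue of the one used for $p=2$ in~\cite{Ry3}; related schemes are studied in~\cite{HK}. For both kinds of odd $p$, the obstruction is a parallelogram.

\begin{lemm}\label{par}
Let $u,v$ be a basis of $\mathbb{F}_p^2$, and suppose that
$$x\in\langle u\rangle,\quad y\in\langle v\rangle,\quad x-y\in\langle u-v\rangle,\quad z-x\in\langle v\rangle,\quad z-y\in\langle u\rangle.$$
Then $z\in\langle u+v\rangle$.
\end{lemm}

\begin{proof}
The first three conditions give $x=iu$ and $y=iv$ for some $i$. The last two then give $z=i(u+v)$.
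\end{proof}

\begin{proof}[Proof of Proposition~\ref{k2}]
Let $p\geq 5$, and let $u,v$ be a basis of $G$. Distinct subgroups $M,N$ of order $p$ satisfy $\underline{M}^2=p\underline{M}$ and $\underline{M}\,\underline{N}=\underline{G}$. So $\{0\}$ and the $p+1$ sets $M\setminus\{0\}$ define an $S$-ring, and every permutation of these subgroups gives an algebraic automorphism. Choose one that fixes $\langle u\rangle$, $\langle v\rangle$, $\langle u-v\rangle$ and moves $\langle u+v\rangle$. If it were induced by $f$ with $f(0)=0$, then $f(u)$, $f(v)$, $f(u+v)$ would contradict Lemma~\ref{par}.

Let $p=3$. Choose a subgroup of order $3$ in each $G_i$, and let $H$ be their product. Then $H\cong G/H\cong\mathbb{F}_3^2$, so $G$ has an endomorphism $\pi$ whose kernel and image are both $H$. The orbits of the automorphism $x\mapsto x+\pi(x)$ are the sets $x+\langle\pi(x)\rangle$. They define an $S$-ring $\mathcal{A}$. Choose $a,b\in G$ such that $u=\pi(a)$ and $v=\pi(b)$ form a basis of $H$, and put $U=\pi^{-1}(\langle u+v\rangle)$. Define an automorphism $\tau$ of $U$ by
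$$\tau(x)=x+iu\qquad\text{if }\pi(x)=i(u+v).$$
It commutes with $\pi$, so it permutes the basic sets inside $U$. Let $\varphi$ act as $\tau$ on these sets and fix all other basic sets.

To see that $\varphi$ is an algebraic automorphism, take basic sets $X\ni x$ and $Y\ni y$. Suppose that $\pi(x)$ and $\pi(y)$ are linearly independent. Then $\underline{X}\,\underline{Y}$ and $\underline{X'}\,\underline{Y'}$ both equal $\underline{x+y+H}$, and $\varphi$ fixes each coset of $H$. Otherwise $X$ and $Y$ lie in a subgroup $\pi^{-1}(M)$ with $|M|=3$, on which $\varphi$ acts as $\tau$ or as the identity. In either case $\varphi$ respects the product.

Assume that $f$ induces $\varphi$ and $f(0)=0$. Put $d(x)=f(x)-x$. Then
$$d(x)-d(y)\in\langle\pi(x-y)\rangle\qquad\text{whenever }x-y\notin U.$$
So Lemma~\ref{par} applies to $d(a)$, $d(b)$, $d(a+b)$ and gives $d(a+b)\in\langle u+v\rangle$. However, $a+b\sim f(a+b)$ means that $d(a+b)\in u+\langle u+v\rangle$, a contradiction.

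Let $p=2$. Put $X=(G_1\cup G_2)\setminus\{0\}$. In $G'=C_4\times C_4=\langle a\rangle\times\langle b\rangle$, put $c=-a-b$ and $X'=\{\pm a,\pm b,\pm c\}$. Expanding the squares gives
$$\underline{X}^2=4\delta+2\underline{G},\qquad\underline{X'}^{\,2}=4\delta+2\underline{G'}.$$
So $X$ and $X'$ define $S$-rings of rank~$3$, and $X\mapsto X'$ defines an algebraic isomorphism. A map $f$ inducing it with $f(0)=0$ would take $G_1\setminus\{0\}$ to three elements of $X'$ whose pairwise differences lie in $X'$. There are no such elements: the graph on $X'$ that joins elements with difference in $X'$ is the hexagon $a,-c,b,-a,c,-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\varphi$ be an algebraic isomorphism from an $S$-ring over $C_p^3$ to an $S$-ring over an abelian group $G'$. If $G'\cong C_p^3$, then Proposition~\ref{k1} applies. Otherwise, as in~\cite{Ry3}, we pass to the inverse. The group $G'$ is $C_{p^3}$ or $C_p\times C_{p^2}$, and it is separable by Theorem~\ref{main1} or Lemma~\ref{family}. So $\varphi^{-1}$ is induced by a combinatorial isomorphism, and hence so is $\varphi$.

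For $k\geq 2$, the group $C_p\times C_p\times C_{p^k}$ contains $C_p^2\times C_{p^2}$. It is not separable by Proposition~\ref{k2} and Lemma~\ref{sub}.
\end{proof}

\section{Proof of Theorem~\ref{main3}}

The listed groups are separable by Theorem~\ref{main1}, Theorem~\ref{main2}, and Lemma~\ref{family}. Let $G$ be an abelian $p$-group that is not on the list. If $p\geq 5$, then $G$ contains $C_p\times C_p$. If $p\leq 3$, then $G$ contains $C_{p^2}\times C_{p^2}$, $C_p^2\times C_{p^2}$, or $C_p^2\times C_p^2$, according as it is a product of two, three, or more nontrivial cyclic groups. In every case $G$ is not separable, by Proposition~\ref{k2} and Lemma~\ref{sub}. \qed

\end{document}
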